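\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\title{On the existence and uniqueness of self-similar converging shock waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jang, Liu and Schrecker on self-similar converging shock waves for the non-isentropic Euler equations. The proof gives more than the original statement: for every $\ga>1$, in cylindrical and in spherical symmetry, exactly one similarity exponent admits a monotone analytic profile. We take the position of the sonic point as the shooting parameter, and we compare the trajectory with a ray, a parabola and a dilated copy of another trajectory.
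\end{abstract}

\tableofcontents

\section{Introduction}

A strong spherical or cylindrical shock running into a gas at rest accelerates and focuses at the center in finite time. Guderley \cite{Guderley} described this collapse by a self-similar solution, whose exponent is fixed by the requirement that the flow be regular at a sonic point behind the shock. The exponent has since been studied extensively by phase plane methods and numerics \cite{BK,Chisnell,Lazarus}. A rigorous construction for adiabatic exponents $\ga\in(1,3]$ was given by Jang, Liu and Schrecker \cite{JLS}. The purpose of this paper is to prove their theorem by a shorter argument.

For an ideal gas with adiabatic exponent $\ga>1$, the density $\rho$, radial velocity $u$ and sound speed $c$ of a smooth symmetric flow satisfy
\begin{equation}\label{euler}
\rho_t+(\rho u)_r+\frac{m\rho u}{r}=0,\qquad
u_t+uu_r+\frac{(\rho c^2)_r}{\ga\rho}=0,\qquad
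c_t+uc_r+\mu c\Big(u_r+\frac{mu}{r}\Big)=0,
\end{equation}
where $\mu=\frac{\ga-1}{2}$, and $m=1$ or $m=2$ in the cylindrical or spherical case. In the notation of \cite{JLS,Lazarus}, the self-similar ansatz with exponent $\la>1$ is
\[
x=\frac{t}{r^\la},\qquad u=-\frac{r}{\la t}V(x),\qquad c=-\frac{r}{\la t}C(x),\qquad \rho=R(x).
\]
Throughout the paper we write
\[
U=-V,\qquad W=1+V=1-U,\qquad z=\frac{\la-1}{m\ga}.
\]
The standard reduction of \eqref{euler} is then
\begin{equation}\label{system}
\frac{dV}{dx}=-\frac{G}{\la xD},\qquad \frac{dC}{dx}=-\frac{F}{\la xD},\qquad
\frac WR\frac{dR}{dx}=\frac{(m+1)V}{\la x}-\frac{dV}{dx},
\end{equation}
with $D=W^2-C^2$ and
\begin{align}
G&=C^2\big[2mz-(m+1)U\big]+UW(\la-U),\label{G}\\
F&=C\Big\{C^2\Big(1+\frac{mz}{W}\Big)-(1+m\mu)W^2+m\Big(\mu+\frac{\ga(\ga-3)}{2}z\Big)W-m\mu\ga z\Big\}.\label{F}
\end{align}
The shock sits at $x=-1$, and ahead of it $(V,C,R)=(0,0,1)$. By the Rankine--Hugoniot conditions, the state just behind it has $R=\frac{\ga+1}{\ga-1}$ and $(V,C)=P_1=(V_1,C_1)$, where
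\begin{equation}\label{P1}
U_1=-V_1=\frac{2}{\ga+1},\qquad W_1=\frac{\ga-1}{\ga+1}=\frac{\mu}{1+\mu},\qquad C_1=\frac{\sqrt{2\ga(\ga-1)}}{\ga+1}.
\end{equation}
For $u$ and $c$ to stay finite in $r>0$ at the time of collapse, $(V,C)$ must reach the origin at $x=0$. Since $D<0$ at $P_1$ and $D>0$ at the origin, the trajectory has to cross the sonic line $C=W$. By \eqref{system}, a smooth solution can do so only at a point where $F=G=0$. This is the condition that selects $\la$.

\begin{theorem}[Informal statement]\label{informal}
Let $\ga>1$ and $m\in\{1,2\}$. The Euler equations have a self-similar converging shock solution whose profile is analytic on $-1\le x\le0$. There is exactly one exponent $\la$ for which such a solution exists with $C$ a decreasing analytic function of $V$.
\end{theorem}

The precise statement is Theorem \ref{main}. In \cite{JLS}, existence is proved for $\ga\le3$. Uniqueness is proved there for $\ga\le\ga_\star\approx1.7$, and for $\ga<2$ among trajectories through one of the two possible sonic points. To our knowledge, existence for $\ga>3$ and unconditional uniqueness for $\ga>\ga_\star$ had not been proved before.

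Several later results rest on the construction in \cite{JLS}. Its authors continued the solution past the collapse by a reflected shock in \cite{JLS2}; Jenssen and Tsikkou \cite{JT} had shown that such flows are weak solutions. Cialdea, Shkoller and Vicol \cite{CSV} proved that the converging shock develops from shock-free data, and Cialdea \cite{Cialdea} proved its nonlinear radial stability for $m=2$ and $\ga\le\frac53$. Passage through a sonic point is also central to the smooth implosions of Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}.

\section{The phase portrait and the main result}

Eliminating $x$ from \eqref{system} gives the phase plane equation
\begin{equation}\label{ODE}
G\,\frac{dC}{dV}=F.
\end{equation}

\subsection{Triple points}

Set
\[
d=(m+1)U-2mz,\qquad f=1+\frac{mz}{W},\qquad Q=z(2W+\ga U)-UW.
\]
Both $G$ and $F/C$ are affine in $C^2$, with slopes $-d$ and $f$. Evaluating them at $C=W$ gives
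\begin{equation}\label{split}
G=-(C^2-W^2)\,d+mWQ,\qquad F=C\big[(C^2-W^2)f-m\mu Q\big].
\end{equation}
Hence a point of the sonic line with $0<W<1$ is a \emph{triple point}, meaning that $F=G=D=0$ there, exactly when $Q=0$.

The function $Q$ is affine in $z$. As a function of $U$ it is a monic quadratic with constant term $2z$. So for each $a\in(0,1)$, the point $(U,C)=(\al,a)$ with $\al=1-a$ is a triple point for exactly one value of $z$, and then
\begin{equation}\label{param}
Q=(U-\al)(U-\be),\qquad 2z=\al\be,\qquad \be=\frac{2a}{2a+\ga\al}\in(0,1).
\end{equation}
We use $a$, rather than $z$, as the parameter. The ray $C=sU$ and the parabola $C^2=kU$ pass through $(\al,a)$ when
\[
s=\frac a\al,\qquad k=\frac{a^2}{\al}=\frac{s^2}{1+s}.
\]
Both $s$ and $k$ increase with $a$, and
\begin{equation}\label{ids}
\frac1\al=1+s,\qquad k+a=s,\qquad \be=\frac{2s}{2s+\ga},\qquad \frac1z=2s+\frac\ga s+\ga+2 .
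\end{equation}
The ray and the parabola through $P_1$ have the constants
\[
s_1=\frac{C_1}{U_1}=\sqrt{\ga\mu},\qquad k_1=\frac{C_1^2}{U_1}=\ga W_1 .
\]

By \eqref{ids}, $z$ is strictly increasing for $s\le s_M=\sqrt{\ga/2}$ and strictly decreasing for $s\ge s_M$. Its maximum is $z_M=(\sqrt\ga+\sqrt2)^{-2}$. For each $z\in(0,z_M]$ there are therefore two triple points, which coincide when $z=z_M$. As in \cite{JLS,Lazarus}, the one with $s\le s_M$ is called $P_6=(V_6,C_6)$, and the one with $s\ge s_M$ is called $P_8=(V_8,C_8)$. In particular, $V_6$ increases with $z$.

\subsection{Main result and method}

A decreasing curve from $P_1$ to the origin meets the sonic line exactly once. We call the intersection its \emph{sonic point}.

\begin{definition}\label{def}
A \emph{connection} with parameter $z>0$ is a monotone decreasing analytic solution $C:[V_1,0)\to(0,\infty)$ of \eqref{ODE} such that $C(V_1)=C_1$, $C(V)\to0$ as $V\to0$, and the sonic point is a triple point.
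\end{definition}

The last condition is forced by \eqref{system}, and it is also the convention of \cite[Remark 2.4]{JLS}. The following thresholds are those of \cite{JLS}.
\begin{itemize}
\item $\ga_\star\in(1,2)$ is the value of $\ga$ for which $k_1=s_M^2/(1+s_M)$, that is, $W_1(2+\sqrt{2\ga})=1$.
\item $\ga_1=1+\sqrt2$ is the value of $\ga$ for which $k_1=1$.
\item For $\ga\le2$, $z_g$ is the value of $z$ for which $V_6$ equals $V_4=-\la/(1+(m+1)\mu)$.
\item For $\ga\le3$, $z_1=\frac{\sqrt5-1}{2(1+\sqrt5+\ga)}$ and $z_2=\frac{\sqrt{33}-3}{6+2\sqrt{33}+4\ga}$ are the values of $z$ for which $P_8$ has $k=1$ and $k=\frac32$, respectively.
\end{itemize}

\begin{theorem}\label{main}
Let $m\in\{1,2\}$ and $\ga>1$.

(i) There is exactly one value $z=z_{std}$ for which a connection exists, and the connection is unique. It is analytic on the closed interval $[V_1,0]$, with $dC/dV<0$. Its sonic point satisfies
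\begin{equation}\label{window}
s>\min\{s_1,s_1^2\}\qquad\text{and}\qquad k<k_1 .
\end{equation}

(ii) If $\ga\in(1,\ga_\star]$, the connection passes through $P_6$ and $z_{std}\in(z_g,z_M)$.

(iii) If $\ga\in(\ga_\star,2)$, then $z_{std}\in(z_g,z_M]$ when the connection passes through $P_6$, and $z_{std}\in(z_1,z_M]$ when it passes through $P_8$.

(iv) If $\ga\ge2$, the connection passes through $P_8$. Moreover, $z_{std}\in(z_1,z_M)$ for $\ga\in[2,\ga_1]$, and $z_{std}\in(z_2,z_M)$ for $\ga\in(\ga_1,3]$.
\end{theorem}

This contains the main theorem of \cite{JLS} (Theorem 2.9 in the arXiv version). As there, uniqueness refers to monotone analytic profiles. We make no claim about the other kinds of solutions explored in \cite{Lazarus}.

The outline of the proof comes from \cite{JLS}: construct an analytic solution at the triple point, shoot to the left in the $(V,C)$-plane until it hits $P_1$, and trap it on the right by barriers. Parabolas and rays also serve as barriers in \cite{JLS}, where the parabola through $P_6$ already appears. Splittings such as \eqref{split}, and the use of the sonic point as the unknown, are familiar from the applied literature; see Chisnell \cite{Chisnell}. The local equation at the sonic point is of the classical type of Briot and Bouquet \cite{BB}. We use no result of these works as an ingredient.

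The simplification comes from passing \emph{every} barrier through the moving sonic point. The barrier inequality then has the factor $U-\al$, and what remains after dividing by it is elementary. There is no need to treat $P_6$ and $P_8$ separately or to subdivide the range of $\ga$. Section \ref{sec:local} constructs the local solution and proves one comparison lemma. In Section \ref{sec:left}, comparison with the ray and the parabola gives a trajectory from $P_1$ and the bounds \eqref{window}, from which (ii)--(iv) will be read off. In Section \ref{sec:unique}, comparison with a dilated trajectory gives uniqueness. In Section \ref{sec:right}, the same parabola leads the solution into the origin.

\section{Analytic solutions through the sonic point}\label{sec:local}

From now on $C$ is regarded as a function of $U$, and a prime denotes $d/dU$. The shock side (the left) is $\al\le U\le U_1$, and the side of the origin (the right) is $0\le U\le\al$. The sonic point of a connection has $\al<U_1$, so we always assume that
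\[
W_1<a<1,\qquad\text{equivalently}\qquad s>\mu .
\]

\subsection{Removing the singularity}

Put $\tau=U-\al=a-W$, and define $\xi$ by $C^2=W^2+\tau\xi$. By \eqref{split} and \eqref{param}, we have $F=\tau CA$ and $G=-\tau B$, where
\begin{equation}\label{AB}
A(U,\xi)=\xi f+m\mu(\be-U),\qquad B(U,\xi)=\xi d+mW(\be-U).
\end{equation}
Thus \eqref{ODE} becomes
\begin{equation}\label{red}
B\,C'=CA .
\end{equation}
Along an analytic curve through $(\al,a)$, the function $\xi$ is analytic and
\begin{equation}\label{xi0}
\xi(\al)=2a+2aC'(\al).
\end{equation}
Note also that if $U>\al$ and $C\ge a$, then $\xi\ge a+W\ge2W$.

\begin{lemma}\label{pos}
If $\al\le U\le U_1$ and $\xi\ge2W$, then $A>m\mu\be$ and $B>0$. The quotient $A/B$ is bounded on this set.
\end{lemma}

\begin{proof}
The condition $U\le U_1$ means that $\mu U\le W$. Hence $\xi f>2W\ge m\mu U$, which is the bound on $A$. Next, $d=(m+1)U-m\al\be>U$, so $\xi d>2WU\ge mWU$ and $B>0$. Finally, $A$ and $B$ are affine in $\xi$ and $d>\al$, so $A/B$ stays bounded as $\xi\to\infty$.
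\end{proof}

\begin{proposition}\label{branch}
Equation \eqref{red} has exactly one solution $C(U;a)$ which is analytic near $\al$ and satisfies $C(\al)=a$ and $C'(\al)\ge0$. It extends analytically to $[\al,U_1]$, with $C'>0$. The value $C(U_1;a)$ is continuous in $a$.
\end{proposition}

\begin{proof}
By \eqref{red} and \eqref{xi0}, $\xi(\al)$ must be a root in $[2a,\infty)$ of
\begin{equation}\label{q}
q(\xi)=(\xi-2a)B(\al,\xi)-2a^2A(\al,\xi).
\end{equation}
This quadratic has positive leading coefficient, and $q(2a)<0$ by Lemma \ref{pos}. So it has exactly one such root $\xi_0$, and $\xi_0>2a$ and $q_\xi(\xi_0)>0$.

In terms of $\xi$, equation \eqref{red} reads
\[
\tau\xi'=2W+2(W^2+\tau\xi)\frac AB-\xi .
\]
At $\tau=0$ the right side equals $-q/B$. Therefore $\eta=\xi-\xi_0$ satisfies
\[
\tau\eta'+\nu\eta=\Psi(\tau,\eta),\qquad \nu=\frac{q_\xi(\xi_0)}{B(\al,\xi_0)}>0,
\]
where $\Psi$ is holomorphic near the origin, $\Psi=O(|\tau|+|\eta|^2)$ and $\Psi_\eta=O(|\tau|+|\eta|)$. For analytic $\eta$ with $\eta(0)=0$, this is equivalent to
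\[
\eta(\tau)=\int_0^1\theta^{\nu-1}\,\Psi\big(\theta\tau,\eta(\theta\tau)\big)\,d\theta .
\]
Consider the holomorphic functions on $|\tau|<\varepsilon^2$ with $\eta(0)=0$ and $\sup|\eta|\le\varepsilon$. On this set the right side has size $O(\varepsilon^2)$ and Lipschitz constant $O(\varepsilon)$, locally uniformly in $a$. For small $\varepsilon$ it is thus a contraction. Its fixed point is real for real $\tau$ and depends continuously on $a$. Any analytic solution with $\eta(0)=0$ belongs to the set once $\varepsilon$ is small, which gives uniqueness.

Since $\xi_0>2a$, we have $C'(\al)>0$, so the solution enters the region $\al<U\le U_1$, $C\ge a$. There $(\log C)'=A/B$ is positive and bounded by Lemma \ref{pos}. The solution therefore stays in the region and reaches $U_1$. The equation is regular in this region, so $C(U_1;a)$ is continuous in $a$.
\end{proof}

\subsection{The comparison lemma}

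\begin{lemma}\label{comp}
Let $I\ni\al$ be an interval on which $C=C(\cdot\,;a)$ is defined and positive. Let $\bar C>0$ be analytic on $I$, with $\bar C(\al)=a$ and $\bar C'(\al)\ge0$, and put $\bar\xi=(\bar C^2-W^2)/\tau$. Suppose that $B(U,\bar\xi)>0$ on $I$ and that
\[
J=\bar C\,A(U,\bar\xi)-\bar C'\,B(U,\bar\xi)
\]
does not vanish on $I$. Then $\tau(C-\bar C)$ has the sign of $J$ on $I\setminus\{\al\}$.
\end{lemma}

\begin{proof}
By \eqref{xi0} and \eqref{q}, we have $\bar\xi(\al)\ge2a$ and $q(\bar\xi(\al))=-2aJ(\al)$. Since $q<0$ on $[2a,\xi_0)$ and $q>0$ on $(\xi_0,\infty)$, the number
\[
2a\big(C'(\al)-\bar C'(\al)\big)=\xi_0-\bar\xi(\al)
\]
has the sign of $J$. At any other zero of $C-\bar C$ we have $\xi=\bar\xi$, and so $C'-\bar C'=J/B$. Thus the derivative of $C-\bar C$ has the strict sign of $J$ at every zero. This is impossible at two consecutive zeros, so $\al$ is the only zero, and the claim follows.
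\end{proof}

On $I=[\al,U_1]$, the hypothesis $B>0$ holds for every increasing $\bar C$, by Lemma \ref{pos}.

\section{Solving to the left: existence}\label{sec:left}

\subsection{The ray}

\begin{lemma}\label{ray}
If $s\le\min\{s_1,s_1^2\}$, then $C(U_1;a)<C_1$.
\end{lemma}

\begin{proof}
Take $\bar C=sU$. Then $\bar\xi=(1+s)(sU+W)$ and $J=s(UA-B)$. By \eqref{AB},
\[
\frac{UA-B}{m}=\bar\xi\Big(\frac{z(U+2W)}{W}-U\Big)+(U-\be)(W-\mu U).
\]
We expand, using $z\bar\xi=\frac\be2(sU+W)$ and then $\be(s+\frac\ga2)=s$, to find
\[
\frac{UA-B}{m}=\frac{\be sU^2}{2W}+\be\Big(s+\frac\ga2\Big)U-sUW-(s+s^2+\mu)U^2
=U^2\Big(\frac{\be s}{2W}-s^2-\mu\Big).
\]
On $[\al,U_1]$ we have $1/W\le1+1/\mu$. Also $\be<2s$, and $s\le s_1^2=\ga\mu$ gives $\be\le2\mu/\ga$, whence $\be s\le2\mu^2$. Therefore
\[
\frac{\be s}{2W}\le\frac{\be s}{2}+\frac{\be s}{2\mu}<s^2+\mu ,
\]
so $J<0$. Lemma \ref{comp} yields $C(U_1;a)<sU_1\le s_1U_1=C_1$.
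\end{proof}

\subsection{The parabola}

For $0<\kappa\le k$, consider the curve
\[
\bar C^2=a^2+\kappa\tau=\kappa U+\delta,\qquad \delta=\al(k-\kappa)\ge0 .
\]
The choice $\kappa=k$ gives the parabola $\bar C^2=kU$. Smaller values of $\kappa$ will serve only to exclude large $s$. On this curve $\bar\xi=\kappa+a+W$, and so $\al\bar\xi=W+aU-\delta$. By \eqref{AB},
\[
2UA-B=\bar\xi\Big((1-m)U+\frac{m\al\be}{W}\Big)+m(\be-U)(\ga U-1)=Uh-\frac{m\be\delta}{W},
\]
where
\[
h=m\Big(1+\ga(\be-U)+\frac{\be a}{W}\Big)-(m-1)\bar\xi .
\]
Since $2\bar CJ=2\bar C^2A-\kappa B$, we obtain
\begin{equation}\label{J}
2\bar CJ=\kappa Uh+\delta\Big(2A-\frac{m\be\kappa}{W}\Big).
\end{equation}
For $m=2$, the function $h$ equals
\begin{equation}\label{h2}
h_2=1-(2\ga-1)U+2\ga\be+\frac{2\be a}{W}-(\kappa+a).
\end{equation}
For $m=1$, it equals $\frac12(h_2+\bar\xi)$. In both cases, $h_2>0$ implies $h>0$.

\begin{lemma}\label{par}
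If $s\le\ga$, then $C(U;a)^2>kU$ on $(\al,U_1]$. If $k\ge k_1$, then $C(U_1;a)>C_1$.
\end{lemma}

\begin{proof}
Let $\ell=\min\{s,\ga\}$. Choose $\kappa=k$ if $s\le\ga$, and $\kappa=(\ga-1)W_1$ if $s>\ga$. In the second case $\kappa<\ga^2/(\ga+1)<k$, so the choice is allowed. In both cases
\[
\kappa+a\le\ell,\qquad \be\ge\frac{2\ell}{2\ell+\ga},\qquad W_1<\frac{\ell}{1+\ell},
\]
the last because $\ell>\mu$. On $[\al,U_1]$ we have $a/W\ge1$ and $1-(2\ga-1)U\ge-3W_1$. Hence
\[
h_2>\frac{4(\ga+1)\ell}{2\ell+\ga}-\frac{3\ell}{1+\ell}-\ell
=\frac{\ell\,\big[(\ell-2)^2+3\ell(\ga-\ell)\big]}{(2\ell+\ga)(1+\ell)}\ge0 .
\]
The last term of \eqref{J} vanishes if $s\le\ga$. If $s>\ga$ it is positive, because Lemma \ref{pos} gives $2A>m\be(\ga-1)\ge m\be\kappa/W$. So $J>0$, and Lemma \ref{comp} gives $C^2>a^2+\kappa\tau$ on $(\al,U_1]$.

For $s\le\ga$ this is the first claim, and if also $k\ge k_1$, then $C(U_1;a)^2>k_1U_1=C_1^2$. For $s>\ga$ we have $a>\frac{\ga}{\ga+1}$ and $U_1-\al>\frac1{\ga+1}$, so that
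\[
C(U_1;a)^2>\frac{\ga^2+(\ga-1)^2}{(\ga+1)^2}>\frac{2\ga(\ga-1)}{(\ga+1)^2}=C_1^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{exist}
There exists $a\in(W_1,1)$ with $C(U_1;a)=C_1$. Every such $a$ satisfies \eqref{window} and $s<\ga$.
\end{proposition}

\begin{proof}
Since $\min\{s_1,s_1^2\}>\mu$, Lemma \ref{ray} gives $C(U_1;a)<C_1$ for $a$ near $W_1$. Lemma \ref{par} gives $C(U_1;a)>C_1$ for $a$ near $1$. A solution therefore exists by continuity, and the same two lemmas give \eqref{window}. Finally, $k<k_1<\ga^2/(1+\ga)$ implies $s<\ga$.
\end{proof}

\section{Solving to the left: uniqueness}\label{sec:unique}

We compare two trajectories after a dilation of the $(W,C)$-plane that makes their sonic points coincide. The quantities
\[
y=\frac Wa,\qquad X=\frac{\xi}{a}=\frac{(C/a)^2-y^2}{1-y}
\]
are unchanged when $W$, $C$ and $a$ are multiplied by a common factor. In these variables, \eqref{red} reads
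\begin{equation}\label{S}
-\frac{d\log C}{d\log W}=\frac{WA}{B}=S(y,X;a)=\frac NM,
\end{equation}
where
\[
N=X(ay+mz)+m\mu y(\be-1+ay),\qquad
M=X\big((m+1)(1-ay)-2mz\big)+my(\be-1+ay).
\]
Here $z$ and $\be$ are the functions of $a$ given by \eqref{param}. The region $C^2\ge kU$ on the left is described by $\xi\ge s+W$, that is, by $X\ge1+s+y$.

\begin{lemma}\label{mono}
If $k\le k_1$, $W_1/a\le y\le1$ and $X\ge1+s+y$, then $\partial_aS(y,X;a)>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{pos}, $N$ and $M$ are positive. It suffices to show that $\partial_aN>0>\partial_aM$. Let a dot denote $d/da$. From \eqref{param},
\[
\dot\be=\frac{\be(1-\be)}{a\al}>0,\qquad \dot\be=(1+s)(\be+2\dot z),\qquad 2a\dot z=\be(\al-\be).
\]
Now $\be-\al<\be-\al\be=a\be$, and $a\be=2(1-\be)k/\ga\le2(1-\be)W_1$ because $k\le\ga W_1$. Therefore
\[
2a\dot z>-2\be(1-\be)W_1\ge-\frac{W_1}{2}\ge-\frac{ay}{2},\qquad\text{so that}\qquad 2m\dot z>-y .
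\]
It follows at once that
\[
\partial_aN=X(y+m\dot z)+m\mu y(y+\dot\be)>0 .
\]
It also follows that $(m+1)y+2m\dot z>0$. Using the lower bound on $X$ and the second formula for $\dot\be$, we get
\begin{align*}
-\partial_aM&=X\big((m+1)y+2m\dot z\big)-my(y+\dot\be)\\
&\ge y^2+(1+s)(m+1-m\be)\,y+2m\dot z\,(1+s-sy)\\
&>y^2+(1+s)y-(1+s)y>0 .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{unique}
There is at most one $a\in(W_1,1)$ with $C(U_1;a)=C_1$.
\end{proposition}

\begin{proof}
Suppose that $a<\tilde a$ are two such values, and mark with a tilde all quantities belonging to $\tilde a$. By Proposition \ref{exist}, $\tilde k<k_1$ and $\tilde s<\ga$. Write the second trajectory as a decreasing function $\tilde C(W)$ on $[W_1,\tilde a]$, and dilate it:
\[
\bar C=\frac{a}{\tilde a}\,\tilde C\Big(\frac{\tilde a}{a}W\Big),\qquad W_1\le W\le a .
\]
This curve passes through $(\al,a)$ and increases with $U$. Put $y=W/a$ and $X=\bar\xi/a$ along it. These are also the values of $y$ and $X$ at the corresponding point of the second trajectory. Hence
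\[
-\frac{d\log\bar C}{d\log W}=S(y,X;\tilde a),\qquad X\ge1+\tilde s+y,
\]
where the inequality comes from Lemma \ref{par}. Since $s$ and $k$ increase with the parameter, the hypotheses of Lemma \ref{mono} hold at $(y,X)$ for every parameter in $[a,\tilde a]$. Consequently,
\[
J=\frac{\bar CB}{W}\big(S(y,X;a)-S(y,X;\tilde a)\big)<0\qquad\text{on }[\al,U_1].
\]
Lemma \ref{comp} now gives the contradiction
\[
C_1=C(U_1;a)<\frac{a}{\tilde a}\,\tilde C\Big(\frac{\tilde a}{a}W_1\Big)<\tilde C(W_1)=C_1 .\qedhere
\]
\end{proof}

\section{Solving to the right}\label{sec:right}

\begin{proposition}\label{right}
If $\min\{s_1,s_1^2\}<s\le\ga$, then $C(\cdot\,;a)$ extends analytically to $[0,\al]$, with $C(0)=0$ and $C'>0$. On $(0,\al)$ it satisfies $C^2<kU$ and $G>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the parabola is a barrier.} Take $\bar C^2=kU$, so that $\kappa=k$, $\delta=0$ and $\bar\xi=s+W$. For $0\le U\le\al$, \eqref{h2} and \eqref{ids} give
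\[
h_2\ge1-(2\ga-1)\al+2\ga\be+2\be a-s=\frac{(3\ga+4-2s)s^2+4s-4s_1^2}{(1+s)(2s+\ga)} .
\]
The numerator exceeds $4(s^2+s-s_1^2)$, which is positive by hypothesis. So $h>0$ on $[0,\al]$, and $J>0$ on $(0,\al]$ by \eqref{J}. Moreover, on $(0,\al]$ the identity $\al\bar\xi=W+aU$ gives
\[
B(U,\bar\xi)=U\big[(m+1)s+W-ma\be\big]>0,\qquad 2UA(U,\bar\xi)=B(U,\bar\xi)+Uh>0 .
\]
By Lemma \ref{comp}, the solution stays below the parabola for as long as it exists and is positive.

\emph{Step 2: the solution reaches the origin.} Let $\Omega=\{0<U<\al,\ 0\le C^2\le kU\}$. The function $G$ is affine in $C^2$. It is positive at $C=0$ by \eqref{G}, and on the parabola, where it equals $-\tau B$. So $G>0$ in $\Omega$. In $\Omega$ we also have $\xi\ge\bar\xi$, since $\tau<0$, and $A$ increases with $\xi$. Hence $F/C=\tau A<0$ there.

Thus $(\log C)'=-F/(CG)$ is positive in $\Omega$, and bounded when $U$ lies in a compact subinterval of $(0,\al)$. The solution therefore continues to all of $(0,\al]$, with $C'>0$ and $0<C^2<kU$ on $(0,\al)$. In particular, $C\to0$ as $U\to0$.

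\emph{Step 3: analyticity at the origin.} Put $K=C^2/U<k$ and $\Gamma=G/U$. As $U\to0$, \eqref{G} and \eqref{F} give $\Gamma=\la+2mzK+O(U)$ and $F/C=-\la+O(U)$. Hence
\begin{equation}\label{origin}
\frac{UC'}{C}=\frac{\la}{\la+2mzK}+O(U).
\end{equation}
From \eqref{param} and $\ga z=a(1-\be)$ we compute $\la-2mzk=\al h(0)$, which is positive by Step 1. So there is $\varepsilon>0$ such that the right side of \eqref{origin} exceeds $\frac12+\varepsilon$ for small $U$. It follows that $K=O(U^{2\varepsilon})$.

Let $\sigma=C/U$. By \eqref{origin}, $(\log\sigma)'=O(1+K/U)$, which is integrable at $0$. Thus $\sigma$ has a limit $\sigma_0\in(0,\infty)$. It satisfies
\[
\sigma'=-\sigma\,\frac{F/C+\Gamma}{U\,\Gamma}.
\]
As functions of $(U,\sigma)$, both $F/C$ and $\Gamma$ are analytic near $(0,\sigma_0)$, and at $U=0$ they equal $-\la$ and $\la$. The right side is therefore analytic near $(0,\sigma_0)$. By Cauchy's theorem, $\sigma$ is analytic at $U=0$. Hence so is $C=U\sigma$, and $C'(0)=\sigma_0>0$.
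\end{proof}

\begin{remark}
Step 3 is not needed for Definition \ref{def}. For $\ga\le3$, analyticity at the origin was obtained by a different argument in \cite[Section 2]{JLS2}.
\end{remark}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Proposition \ref{exist} provides a value of $a$ for which $C(\cdot\,;a)$ joins the triple point to $P_1$, and this value satisfies \eqref{window} and $s<\ga$. By Proposition \ref{right}, the same solution reaches the origin. It is a connection, analytic on $[V_1,0]$ and with $dC/dV<0$.

Conversely, take any connection, and let $(\al,a)$ be its sonic point. Then $a\in(W_1,1)$, and $z$ is determined by \eqref{param}. By monotonicity and Proposition \ref{branch}, the connection agrees with $C(\cdot\,;a)$ near $\al$, and so, by analyticity, on $[\al,U_1]$. Hence $C(U_1;a)=C_1$. Proposition \ref{unique} now determines $a$, and with it $z$ and the whole connection.

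(ii)--(iv) These follow from the four consequences of \eqref{window} below, together with the fact that $z\le z_M$, with equality only for $s=s_M$.
\begin{enumerate}
\item \emph{If $\ga\le\ga_\star$, then $s<s_M$.} Indeed, $W_1(2+\sqrt{2\ga})$ increases with $\ga$, so $k<k_1\le s_M^2/(1+s_M)$. The sonic point is thus $P_6$.

\item \emph{If $\ga\ge2$, then $s>s_M$.} Indeed, $s_1\ge1$, so $s>s_1=\sqrt{\ga(\ga-1)/2}\ge s_M$. The sonic point is thus $P_8$.

\item \emph{If $\ga\le2$ and the sonic point is $P_6$, then $z>z_g$.} Here $s_1\le1$, so $s>s_1^2=\ga\mu$. This gives $s>\mu$ and $\ga\be>2\mu$. Therefore
\[
\frac\la\al=1+s+\frac{m\ga\be}{2}>1+(m+1)\mu ,
\]
which says that $V_6=-\al>V_4$. Since $V_6-V_4$ increases with $z$ and vanishes at $z_g$, we get $z>z_g$.

\item \emph{If the sonic point is $P_8$, then $z>z_1$ for $\ga\le\ga_1$, and $z>z_2$ for $\ga\le3$.} The constant $k_1$ increases with $\ga$, and it equals $1$ at $\ga_1$ and $\frac32$ at $3$. So $k<1$ and $k<\frac32$ in the two cases, and $z$ is a decreasing function of $k$ for $s\ge s_M$.\qedhere
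\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{informal}]
It remains to recover $x$. Along the connection, $G/D=B/\xi$ is analytic and positive on $(0,U_1]$, including at the sonic point. Near $U=0$ it equals $\la U+O(U^2)$. Define $x<0$ by
\[
(\log|x|)'=\frac{\la D}{G},\qquad x(U_1)=-1 .
\]
The right side is $1/U$ plus a function analytic on $[0,U_1]$. So $U\mapsto x$ is an analytic diffeomorphism of $[0,U_1]$ onto $[-1,0]$, with $x(0)=0$. The resulting functions $V(x)$ and $C(x)$ solve the first two equations of \eqref{system}, and $V/x$ and $C/x$ are analytic on $[-1,0]$. The third equation then gives a positive analytic $R$ with $R(-1)=\frac{\ga+1}{\ga-1}$. Together with the state $(0,0,1)$ for $x<-1$, this is the converging shock solution. The uniqueness of $\la$ is Theorem \ref{main}(i).
\end{proof}

\end{document}
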